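\documentclass[prd,aps,tightenlines,nofootinbib,eqsecnum,amsfonts,amsmath]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Complete versus standard adiabatic approximants at every post-Newtonian order:
Test mass in the Schwarzschild spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A {\it complete adiabatic} inspiral template keeps the binding energy to a higher
post-Newtonian (PN) order than the flux, while a {\it standard} one truncates both
together. Ajith, Iyer, Robinson and Sathyaprakash found numerically, for test-mass
binaries and orders up to 5PN, that complete templates usually have the larger
overlaps, with some unexplained exceptions. We decide the weak-field comparison at
every PN order and for every detector noise spectrum. The complete approximant is
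strictly more {\it effectual} and strictly more {\it faithful} at all orders except
eighteen, which we list. At those orders the standard approximant is strictly better
in both senses. The last exception is 16.5PN. From 2PN onward the ratio of the two
mismatches tends to one in the weak field. Near the last stable orbit, in contrast,
completion at least halves the mismatch that defines faithfulness, at every order
with a positive flux. The statements concern stationary-phase waveforms whose best-fit
residual phase stays below $\pi$, a condition which we show to be automatic in the weak
field from 2.5PN onward. The proofs rest on two comparison theorems that do not expand
the overlap. Faithfulness is ordered by the error in the chirp rate, and effectualness
by a single-crossing property of the braking index. We combine them with the sign of
the highest logarithm in the flux, which we determine at all orders.
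\end{abstract}

\maketitle

\section{Introduction}

A matched-filter search for an inspiralling binary succeeds only if some template keeps
in step with the signal across the detector band. In the adiabatic regime the phase
follows from the binding energy and the gravitational-wave flux. The energy is usually
known to higher accuracy than the flux, and it is natural to ask whether the surplus
should be used. A test mass orbiting a Schwarzschild black hole is the cleanest setting
for this question, because both functions are defined exactly.

\subsection{Standard and complete phasing}

We set $G=c=1$. Let $M$ be the total mass, $\eta$ the symmetric mass ratio, $f$ the wave
frequency, $v=(\pi Mf)^{1/3}$ and $\Lambda=\ln(1/v)$. Write the derivative of the specific
energy and the flux at infinity as
\begin{equation}
E'(v)=-\eta v\,e(v),\qquad e(v)=\frac{1-6v^2}{(1-3v^2)^{3/2}},\qquad
{\cal F}(v)=\frac{32}{5}\eta^2v^{10}\,\Phi(v).
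\end{equation}
In the stationary phase approximation, energy balance gives the Fourier phase $\psi$ through
\begin{equation}
\psi''(f)=\mu(f)\,G(v),\qquad \mu=\frac{5\pi^2M^2}{48\,\eta\,v^{11}},\qquad G=\frac{e}{\Phi}.
\end{equation}
We call $G$ the {\it chirp function}. Let $e_k$ and $\Phi_n$ be the PN series of $e$ and
$\Phi$ kept through $v^{2k}$ and $v^{2n}$. For $n=0,1,\frac32,2,\ldots$, the standard and
complete approximants of Ajith, Iyer, Robinson and Sathyaprakash (AIRS) \cite{AIRS} are
\begin{equation}
G_S=e_{[n]}/\Phi_n,\qquad G_C=e_{[n+5/2]}/\Phi_n ,
\end{equation}
where $[\,\cdot\,]$ is the integer part.

AIRS computed overlaps for $n\le5$, three test-mass binaries and two noise spectra, and
added two more spectra in Ref.~\cite{AIRS2}. Completion improved effectualness markedly
below 3PN and slightly above. They described the standard approximant as a lower bound on
the effectualness of the complete one at all orders. They also found cases in which
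completion reduced faithfulness, and left these for future study.

\subsection{The two figures of merit}

A template of family $T$ with masses $(M',\eta')$ has
\begin{equation}
\psi_T''(f)=a\,\mu(f)\,G_T(\lambda v),\qquad \lambda=(M'/M)^{1/3},\qquad a=\eta/(\eta'\lambda^5).
\end{equation}
The arrival time and phase add an arbitrary linear function of $f$ to $\psi_T$.
Signal and template have the restricted amplitude $f^{-7/6}$ on a common band $[f_-,f_+]$.
With the {\it residual} $\theta=\psi_T-\psi$, the overlap is
\begin{equation}
\int_{f_-}^{f_+}w\cos\theta\,df,\qquad w\propto f^{-7/3}/S_h(f),\qquad \int_{f_-}^{f_+} w\,df=1 .
\end{equation}
``Every noise spectrum'' will mean every integrable weight $w\ge0$.

{\it Faithfulness} is the overlap maximized over time and phase at $a=\lambda=1$.
{\it Effectualness} is maximized also over $a>0$ and over a bank $\frac12\le\lambda\le2$,
that is, $M/8\le M'\le8M$ \cite{DIS}. One minus either quantity is its {\it mismatch}.

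We say that a family is {\it in phase}, for a given figure of merit, if the maximum is
attained by a template with $|\theta|<\pi$ on the whole band. Some such condition is
needed, since $\cos\theta$ stops decreasing once half a cycle has been lost.

\subsection{What is proved here}

Define the set of {\it exceptional orders}
\begin{equation}
{\cal X}=\{0,\ 2,\ 3,\ 3.5,\ 4.5,\ 5,\ 6,\ 6.5,\ 7.5,\ 8,\ 9,\ 9.5,\ 10.5,\ 12,\ 12.5,\ 13.5,\ 15,\ 16.5\}.
\end{equation}

\begin{theorem}[weak field]\label{main}
Fix an order $n$ and a number $K>1$. There is $v_n>0$ such that the following holds for
every $\eta$, every noise spectrum and every band with $f_+/f_-\le K$ and $v(f_+)\le v_n$.

(a) Suppose both families are in phase. If $n\notin{\cal X}$, the complete approximant is
strictly more faithful and strictly more effectual than the standard one. If
$n\in{\cal X}$, the standard one is strictly more faithful and strictly more effectual.

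(b) Let $n=1$ or $n\ge2$, and let $p>1$. Then $v_n$ can be chosen so that, whenever both
families are in phase, the ratio of their mismatches (of either kind) lies in $[p^{-2},p^2]$.

(c) Let $n\ge5/2$. For any fixed band, noise spectrum and $\eta$, both families are in
phase for all sufficiently small $M$.
\end{theorem}

\begin{theorem}[last stable orbit]\label{lso}
Let $v_{\rm lso}=1/\sqrt6$, and let $n$ be any order with $\Phi_n(v_{\rm lso})>0$. There is
$v_n'<v_{\rm lso}$ with the following property. On every band within $[v_n',v_{\rm lso}]$,
and for every noise spectrum for which the standard family is in phase, the faithfulness
mismatch of the complete approximant is at most half that of the standard one.
\end{theorem}

Thus completion helps in the weak field at all orders $n\ge17$, but the lower bound
suggested by the numerical data is false in general. By part (c), the sixteen exceptional
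orders $n\ge3$ give counterexamples for every detector, with no further hypothesis.

\subsection{Relation to earlier work}

The flux is known through 22PN \cite{Fujita}, and Taylor templates have been compared
numerically to that order \cite{Varma}. Factorized waveforms
\cite{DIN,JM,CNFM} resum its tails and logarithms. We know of no previous ranking of
standard and complete templates beyond the finite samples of Refs.~\cite{AIRS,AIRS2}.

Tichy, Flanagan and Poisson \cite{TFP} noticed in numerical examples that the template with
the uniformly smaller error in $\psi''$ had the larger overlap at fixed masses.
Theorem~\ref{faith} below proves a version of their observation. Theorem~\ref{effect}
supplies a criterion for the case in which the masses are also fitted. The counting of
sign changes used in both comes from the theory of Chebyshev systems \cite{KS}, and our
single-crossing relation is an analogue of the star order of reliability theory \cite{BP}.

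The exponentiation of logarithms in each multipole is known. It follows from the solutions
of Mano, Suzuki and Takasugi (MST) \cite{MST} and was exhibited in detail by
Johnson-McDaniel \cite{JM}; see also Refs.~\cite{GR,ME,CNFM}. The monodromy description of
the MST exponent is also known \cite{mono}. We include a derivation because we need the
structure at all orders, with control of the infinite multipole sum. The new results are
the sign pattern that follows from it, the comparison theorems, and
Theorems~\ref{main} and \ref{lso}.

\subsection{Plan of the paper}

Section~\ref{sec:EF} treats the energy and the flux. Section~\ref{sec:order} proves the
comparison theorems, and Sec.~\ref{sec:SC} applies them to the two approximants.
Section~\ref{sec:concl} summarizes. The Appendix bounds the high multipoles.

\section{Energy and flux of a test mass at all orders}
\label{sec:EF}

\subsection{The energy function}

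The binomial series gives
\begin{equation}
e(v)=1-\sum_{i\ge1}c_iv^{2i},\qquad
c_i=3^i\,\frac{(3/2)_{i-1}}{(i-1)!}\,\frac{2i-1}{2i}>0,
\label{eq:ci}
\end{equation}
with $c_1=3/2$ and $c_2=81/8$. The truncations $e_k$ therefore decrease to $e$, and
$G_C<G_S$ wherever $\Phi_n>0$. At $v^2=1/6$ the partial sums telescope:
\begin{equation}
R_k\equiv e_k(v_{\rm lso})=\frac{(3/2)_k}{2^k\,k!},\qquad
\frac{R_{k+1}}{R_k}=\frac{2k+3}{4k+4}.
\label{eq:Rk}
\end{equation}

\subsection{The flux function}

We have $\Phi=\sum_{l\ge2}\sum_{m=1}^l\Phi_{lm}$. Put $\rho=r/2M$ and
$\epsilon=2M\omega=2mv^3$, so that the orbit is at $\rho_0=1/(2v^2)$.
The Regge--Wheeler equation reads
\begin{equation}
{\cal D}X=-\frac{\epsilon^2\rho^3}{\rho-1}X,\qquad
{\cal D}=\rho^2\partial_\rho(1-\rho^{-1})\partial_\rho-l(l+1)+\frac3\rho .
\label{eq:RW}
\end{equation}
Let $X_{\rm in}$ be ingoing at the horizon, with incident amplitude $A_{\rm in}$ at infinity.
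We use three published facts.

(i) The point-particle Regge--Wheeler and Zerilli sources \cite{Martel}, together with the
transformation between the two equations \cite{Chandra}, give
\begin{equation}
\Phi_{lm}=v^{2\sigma-6}\,\frac{|(p_0+p_1\rho\,\partial_\rho)X_{\rm in}|^2_{\rho=\rho_0}}{|A_{\rm in}|^2}.
\label{eq:mode}
\end{equation}
Here $\sigma=0$ for even $l+m$ and $\sigma=1$ for odd $l+m$. The functions $p_0,p_1$ are real
and analytic in $v^2$ near zero. They and their derivatives are bounded by powers of $l$,
and $p_0+(l+1)p_1\ne0$ at $v=0$.

(ii) The monodromy of Eq.~(\ref{eq:RW}) around a circle $|\rho|>1$ has eigenvalues
$\exp(\pm2\pi i\delta)$. The solution that starts as $\rho^{l+1}$ has exponent $l+1+\delta$,
where \cite{MST,mono}
\begin{equation}
\delta=-b_l\epsilon^2+O(\epsilon^4),\qquad
b_l=\frac{15l^2(l+1)^2+13l(l+1)+24}{2l(l+1)(2l-1)(2l+1)(2l+3)}>0 .
\end{equation}

(iii) The seven multipoles that contribute through $v^4$ have the coefficients
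$C^{(r)}_{lm}$ of $v^r$ listed in Table~\ref{tab}. Each has the relative tail
correction $2\pi mv^3$ \cite{TS}.

\begin{table}[h]
\caption{Low-order flux coefficients \cite{TS} and the exponents $\kappa_{lm}=8m^2b_l$.}
\label{tab}
\begin{tabular}{cccccccc}
\hline\hline
$(l,m)$&$(2,2)$&$(2,1)$&$(3,3)$&$(3,2)$&$(3,1)$&$(4,4)$&$(4,2)$\\ \hline
$C^{(0)}$&1&0&0&0&0&0&0\\
$C^{(2)}$&$-107/21$&$1/36$&$1215/896$&0&$1/8064$&0&0\\
$C^{(4)}$&$4784/1323$&$-17/504$&$-1215/112$&$5/63$&$-1/1512$&$1280/567$&$5/3969$\\
$\kappa$&$1712/105$&$428/105$&$156/7$&$208/21$&$52/21$&$100544/3465$&$25136/3465$\\
\hline\hline
\end{tabular}
\end{table}

For $r=0,2,4$ and integers $q\ge0$, define the sums over the table
\begin{equation}
S_r(q)=\sum C^{(r)}_{lm}\,\kappa_{lm}^q,\qquad
S_{r+3}(q)=2\pi\sum m\,C^{(r)}_{lm}\,\kappa_{lm}^q .
\end{equation}

\begin{proposition}\label{logs}
As $v\to0$, $\Phi\sim\sum_jP_j(\Lambda)v^j$ with polynomials $P_j$ and $P_1=0$. The expansion
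may be differentiated any number of times. If $j=6q+r$ with $r\in\{0,2,3,4,5,7\}$, then
\begin{equation}
P_j(\Lambda)=\frac{S_r(q)}{q!}\Lambda^q+\text{lower powers of }\Lambda .
\end{equation}
\end{proposition}

\pf {\it Step 1: two special solutions.} On powers of $\rho$,
\[
{\cal D}\rho^i=(i-l-1)(i+l)\rho^i-(i-3)(i+1)\rho^{i-1}.
\]
So at $\epsilon=0$ there are a polynomial solution $P=\rho^{l+1}+\cdots$ and a solution
$Q=\rho^{-l}[1+O(1/\rho)]$. Both are single-valued in $|\rho|>1$. The monodromy matrix is
analytic in $\epsilon^2$ and equals the identity at $\epsilon=0$. It can thus be written
$\exp[2\pi i\epsilon^2N(\epsilon^2)]$ with $N$ analytic. By (ii), $N(0)$ has the distinct
eigenvalues $\mp b_l$, so $\delta$ and the eigenvectors are analytic in $\epsilon^2$.

The first correction to $Q$ has a source $O(\rho^{2-l})$. Solving in descending powers,
one meets only the resonance $i=-l$, which gives a multiple of $Q\ln\rho$. Hence $Q$ is an
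eigenvector of $N(0)$. The eigensolutions therefore have the form
\begin{equation}
X^\pm=\rho^{\pm\delta}\sum_{i\ge0}\epsilon^{2i}U_i^\pm(\rho),\qquad
U_0^+=P+{\rm const}\times Q,\qquad U_0^-=Q,
\end{equation}
where the $U_i^\pm$ are Laurent series in $|\rho|>1$.

{\it Step 2: their PN form.} In Eq.~(\ref{eq:RW}), each order in $\epsilon^2$ raises the
growth exponent at infinity by at most two. Homogeneous solutions grow at most like
$\rho^{l+1}$. Hence $U_i^+$ has degree at most $l+1+2i$. For $i\ge1$, $U_i^-$ has degree at
most $l-1+2i$. With $\xi=1/\rho$ and $z=\epsilon\rho$, this says that
\begin{equation}
X^\pm=\rho^{l+1\pm\delta}\,Y^\pm(\xi,z^2),\qquad Y^+(0,0)=1,\qquad
Y^-=\xi^{2l+1}Y_a+z^2\xi^2Y_b ,
\end{equation}
where $Y^+,Y_a,Y_b$ contain only non-negative powers of $\xi$ and $z^2$. These series
converge for $|\xi|<1$ and small $|\xi z|=|\epsilon|$.

On the orbit $\xi=2v^2$ and $z=mv$. Applying $p_0+p_1\rho\,\partial_\rho$ to $X^\pm$ there gives
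$\rho_0^{l+1\pm\delta}y_\pm(v)$. The $y_\pm$ are even and analytic in $v$, with
$y_+(0)\neq0$ and $y_-=O(v^6)$.

{\it Step 3: the boundary conditions.} The Frobenius solution at the horizon is analytic in
$\epsilon$ and reduces to $P$. After normalization, $X_{\rm in}=X^++B(\epsilon)X^-$ with $B$
analytic. The outgoing solution $u\sim\exp[i(z+\epsilon\ln z)]$ is analytic in $\epsilon$ at
fixed $z$. Evaluating Wronskians in the variable $z$ at $z=1$ gives
\[
W(X^\pm,u)=\epsilon^{-l-1\mp\delta}w_\pm(\epsilon),
\]
with $w_\pm$ analytic and $w_-=O(\epsilon^2)$. Also $w_+(0)\neq0$, since it is a Wronskian of
flat-space Riccati--Bessel and Riccati--Hankel functions.
Now $|A_{\rm in}|=|W(X_{\rm in},u)|/2$, so
\begin{equation}
\Phi_{lm}={\rm const}\times v^{2l-4+2\sigma}(mv)^{2\delta}
\left|\frac{y_++B\rho_0^{-2\delta}y_-}{w_++B\epsilon^{2\delta}w_-}\right|^2 .
\label{eq:exactmode}
\end{equation}

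{\it Step 4: counting logarithms.} Equation~(\ref{eq:exactmode}) is a convergent power
series in the two variables $v$ and $v^6\Lambda$. Give $v^r(v^6\Lambda)^q$ the {\it grade} $r$.

Powers such as $\rho_0^{-2\delta}$ contain only grades divisible by six. The terms with $y_-$
and $w_-$ have grades $6,8,9,\ldots$ but not $7$, because $y_-$ is even and $B,w_\pm$ are
series in $v^3$. The factor $(mv)^{2\delta}$ equals $\exp(\kappa_{lm}v^6\Lambda)$ up to
grades $6,12,\ldots$. Hence
\begin{equation}
\Phi_{lm}=v^{2l-4+2\sigma}\exp(\kappa_{lm}v^6\Lambda)
\left[(a_0+a_2v^2+a_4v^4)(1+\tau v^3)+\text{grades }6\text{ or }\ge8\right]
\end{equation}
for constants $a_0,a_2,a_4,\tau$. For the modes in the table, (iii) gives $\tau=2\pi m$. All
other modes have only grades $6$ and $\ge8$.

The Appendix shows that the modes with $l>L$ sum to $O(v^{L/2-{\rm const}})$, together with any
fixed number of derivatives. We may therefore sum the expansions mode by mode. In the
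sum, grade $1$ is absent, and the part of grade $r\in\{0,2,3,4,5,7\}$ is
$v^r\sum_qS_r(q)(v^6\Lambda)^q/q!$. At a given power $v^j$, the highest power of $\Lambda$
comes from the lowest grade congruent to $j$ modulo six.\epf

As a check, $S_r(0)$ reproduces the coefficients $A_2,\ldots,A_5$ and $A_7$ quoted in
Ref.~\cite{AIRS}. For $r=0,2,3,4,5$ one finds $S_r(1)=16.305$, $-52.743$, $204.89$, $-116.640$
and $-473.62$. These are minus the logarithmic coefficients $B_6,B_8,B_9,B_{10},B_{11}$ given there.

\subsection{The sign of the highest logarithm}

\begin{proposition}\label{signs}
For $j=6q+r\ge2$, the number $S_r(q)$ is negative when
\begin{equation}
j\in\{2,4,5,7,8,10,11,13,14,16,17,19,20,22,25,26,28,31,34\},
\label{eq:neg}
\end{equation}
and positive otherwise.
\end{proposition}

\pf Clearly $S_0$ and $S_3$ are positive. Put
\[
\alpha=\frac{\kappa_{22}}{\kappa_{33}}=\frac{428}{585}\simeq0.73162,\qquad
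\beta=\frac{\kappa_{44}}{\kappa_{33}}=\frac{25136}{19305}\simeq1.30205 .
\]
The four remaining exponents are smaller than $\kappa_{33}$, and their modes supply the
remainders $d_r$ in
\begin{align*}
S_2/\kappa_{33}^q&=\tfrac{1215}{896}-\tfrac{107}{21}\alpha^q+d_2, & 0<d_2&<0.028,\\
S_5/(2\pi\kappa_{33}^q)&=\tfrac{3645}{896}-\tfrac{214}{21}\alpha^q+d_5, & 0<d_5&<0.028,\\
S_4/\kappa_{33}^q&=\tfrac{4784}{1323}\alpha^q+\tfrac{1280}{567}\beta^q-\tfrac{1215}{112}+d_4, & |d_4|&<0.081,\\
S_7/(2\pi\kappa_{33}^q)&=\tfrac{9568}{1323}\alpha^q+\tfrac{5120}{567}\beta^q-\tfrac{3645}{112}+d_7, & |d_7|&<0.162.
\end{align*}
The explicit parts of the first two lines increase with $q$. The first is $-0.10$ at $q=4$
and $0.29$ at $q=5$. The second is $-1.39$ at $q=2$ and $0.08$ at $q=3$.

The explicit parts of the last two lines are convex in $q$. The third is $-4.97$, $-1.64$
and $0.71$ at $q=0,5,6$. The fourth is $-16.28$, $-4.52$ and $2.76$ at $q=0,4,5$.

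So $S_2,S_5,S_4,S_7$ are negative exactly for $q\le4,2,5,4$ respectively, and positive
afterwards. This is the list (\ref{eq:neg}).\epf

The negative terms end because the higher harmonics $(3,3)$ and $(4,4)$ have larger exponents
than the quadrupole, and so eventually control the highest logarithms. In particular,
every Taylor flux of order $n\ge17$ lies below the exact flux at small $v$.

\section{Ordering two template families}
\label{sec:order}

Our method is to take the best template of one family and to construct a template of the
other whose residual is smaller at every frequency. We use two observations throughout.
If $\theta_2+\theta_1$ and $\theta_2-\theta_1$ have the same sign, then $|\theta_1|<|\theta_2|$.
The same conclusion holds if $\theta_1$ and $\theta_2-\theta_1$ have the same sign. When
$|\theta_2|<\pi$ and $|\theta_1|<|\theta_2|$ away from finitely many points, $\theta_1$ has the
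strictly larger overlap for every $w$.

\subsection{Zeros of the residual}

Call a function {\it valley-shaped} if it decreases strictly up to some point and increases
strictly beyond it. Either stage may be absent.

\begin{lemma}\label{rolle}
Let $u\in C^2$ vanish at $f_1<\cdots<f_d$, and let $h$ be $u''$ divided by a positive
function. Suppose that $d=2$ and $h>0$, or $d=3$ and $h$ is strictly increasing, or $d=4$
and $h$ is valley-shaped. Then $u$ has the sign of $\prod_i(f-f_i)$ everywhere.
\end{lemma}

\pf In each case $h$ has at most $d-2$ zeros. By Rolle's theorem $u''$, $u'$ and $u$ have
exactly $d-2$, $d-1$ and $d$ zeros, these interlace, and those of $u$ are simple. Since $h$
is positive beyond its last zero, the same is true of $u'$ and then of $u$.\epf

Define the slope
\begin{equation}
s(v)=v\,G'(v)/G(v).
\end{equation}
The braking index $f\ddot f/\dot f^2$ of the chirp equals $(11-s)/3$.

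\begin{lemma}\label{zeros}
Suppose a template has $|\theta|<\pi$ and its overlap is stationary in the first $d$ of the
parameters phase, time, $a$, $\lambda$, where $2\le d\le4$. For $d\ge3$ assume $G_T>0$, and
for $d=4$ assume also that $s_T$ is strictly increasing. Then $\theta$ has at least $d$ zeros.
\end{lemma}

\pf Stationarity means $\int w\,\chi\sin\theta\,df=0$ for all $\chi$ in the span of the first $d$
of the functions $1$, $f$, $\psi_T$, $\partial_\lambda\psi_T$. Suppose $\theta$ has fewer than $d$
zeros, of which $i$ are sign changes. Let $\chi$ be the $(i+1)$th function plus the
combination of the preceding ones that makes it vanish at these $i$ points.

Then $\chi$ changes sign exactly there. This is obvious for $i\le1$. For $i=2$ it follows from
Lemma~\ref{rolle}, since $\psi_T''>0$. For $i=3$ it follows from the same lemma, since
$\chi''/\psi_T''=s_T(\lambda v)/\lambda+{\rm const}$ is increasing. As $\sin\theta$ has the sign of
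$\theta$, the product $\chi\sin\theta$ has one sign and finitely many zeros. Its integral cannot
vanish.\epf

\subsection{Faithfulness}

Write $\Delta_T=G_T-G$.

\begin{theorem}\label{faith}
Let the chirp functions be continuous. Suppose that $|\Delta_1|<\Delta_2$ on the whole band,
or that $|\Delta_1|<-\Delta_2$ on the whole band. If family 2 is in phase, then family 1 is
strictly more faithful.
\end{theorem}

\pf By Lemma~\ref{zeros}, the best residual $\theta_2$ has two zeros. Choose the time and phase
of template 1 so that $\theta_1$ vanishes at the same points. The second derivatives
$(\theta_2\pm\theta_1)''=\mu(\Delta_2\pm\Delta_1)$ have one common sign. By Lemma~\ref{rolle},
$\theta_2\pm\theta_1$ have the same sign as each other, so $|\theta_1|<|\theta_2|$ away from
the two zeros.\epf

This theorem makes no use of the PN expansion or of the test-mass limit. It has two
consequences that hold over the entire inspiral.

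First, since $G_C<G_S$, the two hypotheses reduce to a {\it midpoint rule}. Subject to the
in-phase condition, completion improves faithfulness on any band where
\begin{equation}
G<\tfrac12(G_S+G_C),\qquad\text{that is,}\qquad
\frac{\Phi_n}{\Phi}<\frac{e_{[n]}+e_{[n+5/2]}}{2e}.
\label{eq:mid}
\end{equation}
It reduces faithfulness on any band where the inequality is reversed.

Second, the last ratio in Eq.~(\ref{eq:mid}) exceeds one, and the same argument applies to
any two energy orders and any positive approximate flux. So whenever that flux does not
exceed the true flux, each added order in the energy improves faithfulness. A truncated
sum of exact multipoles is an example.

\subsection{Effectualness}

We work on the range of velocities covered by the band and the bank. Write $G_A\succ G_B$
if, for each $\zeta\in[\frac14,4]$, the function $s_A(v)-s_B(\zeta v)$ has at most one zero and
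passes there from negative to positive values. In that case
$G_A(\lambda_Av)/G_B(\lambda_Bv)$ is valley-shaped for all $\lambda_A,\lambda_B$ in the bank,
as one sees from its logarithmic derivative.

\begin{theorem}\label{effect}
Let $G,G_1,G_2$ be positive and continuously differentiable. For $T=1,2$, let $s_T$ be
strictly increasing, with $s_T(v/2)<s(v)<s_T(2v)$ on the band. Suppose that
\[
G_2\succ G_1\succ G\qquad\text{or}\qquad G\succ G_1\succ G_2 .
\]
If family 2 is in phase, then family 1 is strictly more effectual.
\end{theorem}

\pf {\it Step 1: the best residual $\theta_2$ has four zeros.} Suppose the best template had
$\lambda=2$. Lemma~\ref{zeros} would give three zeros. Take $\lambda'<2$ so close to $2$ that
$s(v)<s_2(\lambda'v)$ on the band. Adjust the other three parameters so that the new residual
$\tilde\theta$ vanishes at those zeros. The required $a$ is positive, being a ratio of second
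divided differences of strictly convex functions.

Both $G_2(\lambda'v)/G(v)$ and $G_2(2v)/G_2(\lambda'v)$ are increasing. By Lemma~\ref{rolle},
$\tilde\theta$ and $\theta_2-\tilde\theta$ have the same sign. Then $\tilde\theta$ has the larger
overlap, a contradiction. The case $\lambda=\frac12$ is symmetric. The optimum is thus
interior, and Lemma~\ref{zeros} gives zeros $f_1<\cdots<f_4$.

{\it Step 2: family 1 contains a template with the same four zeros.} For each $\lambda$, choose
$a$, the time and the phase so that $\theta_1$ vanishes at $f_1,f_2,f_3$. The ratio
$G_1(\lambda v)/G(v)$ is increasing for $\lambda=2$ and decreasing for $\lambda=\frac12$. By
Lemma~\ref{rolle}, $\theta_1(f_4)$ is positive in the first case and negative in the second.
It therefore vanishes for some intermediate $\lambda$.

{\it Step 3: comparison.} Suppose $G_2\succ G_1\succ G$. Then $\theta_1''/\psi''$ and
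$(\theta_2-\theta_1)''/\psi_1''$ are valley-shaped. By Lemma~\ref{rolle}, $\theta_1$ and
$\theta_2-\theta_1$ both have the sign of $\prod_i(f-f_i)$. Hence $|\theta_1|<|\theta_2|$ away
from the four zeros. For the opposite chain both signs are reversed.\epf

Steps 1 and 2 did not use the relation $\succ$. We shall use them again separately.

\section{Comparison of the standard and complete approximants}
\label{sec:SC}

\subsection{The weak field: proof of Theorem \ref{main}}

Write $u\simeq\gamma v^j\Lambda^q$ if $(v\partial_v)^iu=\gamma j^iv^j\Lambda^q[1+o(1)]$ for
$i=0,1,2$ as $v\to0$. For $G_T=e_k/\Phi_n$,
\begin{equation}
\Delta_T=\frac{(e_k-e)\Phi+e(\Phi-\Phi_n)}{\Phi\,\Phi_n}.
\label{eq:Delta}
\end{equation}
For $n\ge1$, each of $G,G_S,G_C$ equals $1+gv^2+O(v^3)$ with $g=743/336$. Each slope is then
$2gv^2+O(v^3)$, with the corresponding derivative. The conditions on the slopes in
Theorem~\ref{effect} thus hold at small $v$. Moreover, by Eq.~(\ref{eq:ci}),
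\begin{equation}
G_S-G_C\simeq c_{[n]+1}v^{2[n]+2},\qquad c_{[n]+1}>0.
\label{eq:SC}
\end{equation}

\begin{lemma}\label{cross}
Let $G_A,G_B$ be two of these three functions, with $n\ge1$. If
$G_A-G_B\simeq\gamma v^j\Lambda^q$ with $\gamma>0$ and $j\ge3$, then $G_A\succ G_B$ at small $v$.
\end{lemma}

\pf Write
\[
s_A(v)-s_B(\zeta v)=[s_A(v)-s_B(v)]-[s_B(\zeta v)-s_B(v)].
\]
The first bracket is $j\gamma v^j\Lambda^q[1+o(1)]>0$, and $v\partial_v$ multiplies it by $j+o(1)$.
The second is $2g(\zeta^2-1)v^2[1+O(v)]$, and $v\partial_v$ multiplies it by $2+o(1)$, uniformly
in $\zeta$. At a zero the two brackets are equal and positive, so the derivative there is
positive. A function whose derivative is positive at every zero has at most one zero.\epf

\subsubsection{Part (a) for $n=1$ and $n\ge2$}

Put $j=2n+1=6q+r$. For integer $n$, the energy error in Eq.~(\ref{eq:Delta}) is $O(v^{j+1})$.
For half-integer $n\ge5/2$ it is $O(v^j)$ and has no logarithm, whereas $q\ge1$. In both
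cases the flux error dominates, and Proposition~\ref{logs} gives
\begin{equation}
\Delta_S\simeq\gamma v^j\Lambda^q,\qquad \Delta_C\simeq\gamma v^j\Lambda^q,\qquad
\gamma=S_r(q)/q!\ne0 .
\label{eq:gamma}
\end{equation}
We now use Eq.~(\ref{eq:SC}) and Lemma~\ref{cross}.

If $\gamma>0$, then $G_S>G_C>G$ and $G_S\succ G_C\succ G$. By Theorems~\ref{faith} and
\ref{effect}, the complete approximant is better in both senses.

If $\gamma<0$, then $G>G_S>G_C$ and $G\succ G_S\succ G_C$, so the standard one is better.
By Proposition~\ref{signs}, this case occurs exactly for $n=(j-1)/2$ with $j\ge5$ in the
list (\ref{eq:neg}). These are the nonzero members of ${\cal X}$.

The same argument compares any two energy orders $[n]\le k<k'\le\infty$. At these flux
orders, the best choice among $k\ge[n]$ is therefore the exact energy if $n\notin{\cal X}$,
and the standard truncation if $n\in{\cal X}$.

\subsubsection{Part (a) for $n=0$}

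Here $G_S=1$. At small $v$, $G_C$ decreases and $G$ increases. Thus $G_C<G_S<G$, and
Theorem~\ref{faith} favours the standard approximant.

For effectualness, Lemma~\ref{zeros} gives three zeros of the best complete residual
$\theta_C$. Choose a standard template whose residual $\theta_S$ vanishes there. Both
$\theta_S''/\psi''$ and $(\theta_C-\theta_S)''/\mu$ are strictly decreasing. By
Lemma~\ref{rolle}, $\theta_S$ and $\theta_C-\theta_S$ have the same sign, so the standard
approximant is again better.

\subsubsection{The order $n=3/2$, and part (b)}

For $n\ge1$ write $\Delta_T\simeq\gamma_Tv^j\Lambda^q$. At $n=3/2$ we have $j=4$, $q=0$ and
\begin{equation}
\gamma_S=\frac{81}{8}-\frac{44711}{9072}=\frac{47143}{9072},\qquad
\gamma_C=-\frac{44711}{9072}.
\label{eq:15}
\end{equation}
The two errors have opposite signs, so a further lemma is needed.

\begin{lemma}\label{blend}
Let $n\ge1$, and fix constants $x_S,x_C$ with $x_S\gamma_S+x_C\gamma_C>0$. Suppose a standard and
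a complete residual vanish at the same four points. If $f_+/f_-\le K$ and $v(f_+)$ is small
enough, then $x_S\theta_S+x_C\theta_C$ has the sign of $\prod_i(f-f_i)$.
\end{lemma}

\pf Put $V=v(f_+)$, $y=v/V\in[K^{-1/3},1]$ and $\varepsilon=V^j\ln^q(1/V)$. Each $\theta_T''$ has
two zeros. Hence $aG_T(\lambda v)/G(v)$ equals one at some point and is stationary at some point.
Stationarity means $s_T(\lambda v)=s(v)$, which gives $\lambda-1=O(\varepsilon/V^2)$. The first
property then gives $a-1=O(\varepsilon)$. Now
\[
\theta_T''/\mu=\Delta_T(v)+(a-1)G_T(v)+a[G_T(\lambda v)-G_T(v)] .
\]
It follows that
\[
\theta_T''/(\mu\varepsilon)=\gamma_Ty^j+u_T+u_T'y^2+o(1)
\]
in $C^2$ as a function of $y$, with bounded constants $u_T,u_T'$. The error is uniform in the
band and in the four points. Since $j\ge3$, the combination
$(x_S\theta_S+x_C\theta_C)''/\mu$ is strictly convex in $y^2$. It is therefore valley-shaped,
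and Lemma~\ref{rolle} applies.\epf

At $n=3/2$, Eq.~(\ref{eq:15}) gives $\gamma_S>|\gamma_C|$. So $|\Delta_C|<\Delta_S$, and
Theorem~\ref{faith} favours completion. For effectualness, Steps 1 and 2 of
Theorem~\ref{effect} provide a complete residual sharing four zeros with the best standard
one. Lemma~\ref{blend} with $(x_S,x_C)=(1,\pm1)$ gives $|\theta_C|<|\theta_S|$ elsewhere. This
finishes part (a).

For part (b) we have $\gamma_S=\gamma_C$. Take the best residual $\theta_2$ of either family,
and a residual $\theta_1$ of the other family with the same two or four zeros. The functions
$p\theta_2\pm\theta_1$ have the same sign, by Lemma~\ref{rolle} for faithfulness and by
Lemma~\ref{blend} for effectualness. Hence $|\theta_1|\le p|\theta_2|$.

For $0\le x\le\pi/2$ and $|x'|\le px$, one has $|\sin x'|\le p\sin x$. This follows from
concavity if $px\le\pi/2$, and from $p\sin x\ge2px/\pi>1$ otherwise. Taking $x=|\theta_2|/2$ gives
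\[
1-\cos\theta_1\le p^2(1-\cos\theta_2).
\]
Integrating against $w$, and then exchanging the families, proves (b).

\subsubsection{Part (c)}

Fix the band, $w$ and $\eta$, and let $M\to0$. Since $j\ge6$, we have
$\mu\Delta_T=O(V^{j-5}\ln^q(1/V))\to0$. The supremum of the overlap therefore tends to one.
The decomposition of $\theta_T''/\mu$ used in Lemma~\ref{blend} shows that every residual has the form
\[
\theta=u_0+u_1f+u_2[f^{-5/3}+o(1)]+u_3[f^{-1}+o(1)]+o(1).
\]
Here $u_2\propto(a-1)/V^5$ and $u_3\propto a(\lambda^2-1)/V^3$. The $o(1)$ terms tend to zero in
$C^2$, uniformly in the parameters. For faithfulness $u_2=u_3=0$.

Suppose $U=|u_1|+|u_2|+|u_3|\to\infty$ along a sequence. On a subsequence, $(\theta-u_0)/U$
converges in $C^2$ to a nonzero combination of $f$, $f^{-5/3}$ and $f^{-1}$. The derivative of
this limit has finitely many zeros. Approximate $w$ in $L^1$ by a smooth function supported
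away from those zeros, and integrate by parts. The overlap then tends to zero.

Consequently, for small $M$ the maximum is attained, with $U$ bounded. Any limit of maximizing
residuals, taken modulo $2\pi$, is an analytic function with overlap one. It lies in
$2\pi\mathbb Z$ on a set of positive measure, so it is constant. Thus the best residual tends
to zero uniformly, modulo $2\pi$, and both families are in phase.\epf

\subsection{Near the last stable orbit: proof of Theorem \ref{lso}}

At $v_{\rm lso}$ the exact flux is positive and continuous, and $e=0$. Hence $G=0$ there.
With $k=[n]$ and $k'=[n+5/2]\ge k+2$, Eq.~(\ref{eq:Rk}) gives
\begin{equation}
\left.\frac{\Delta_C}{\Delta_S}\right|_{v_{\rm lso}}=\frac{R_{k'}}{R_k}
\le\frac34\cdot\frac58=\frac{15}{32}<\frac12,\qquad \Delta_S(v_{\rm lso})>0 .
\end{equation}
By continuity, $|\Delta_C|<\Delta_S/2$ on some interval $[v_n',v_{\rm lso}]$. The proof of
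Theorem~\ref{faith}, with $\theta_S/2$ in place of $\theta_2$, gives a complete template with
$|\theta_C|\le|\theta_S|/2$. Finally, for $|\theta|\le\pi$,
\[
1-\cos\theta=2[1+\cos(\theta/2)][1-\cos(\theta/2)]\ge2[1-\cos(\theta/2)] .
\]
Integration against $w$ completes the proof.\epf

The ratio $R_{k'}/R_k$ tends to $1/4$ along integer orders and to $1/8$ along half-integer
orders. The benefit of completion at the last stable orbit thus does not fade as $n$ grows.

\subsection{The anomalies in the numerical data}

In the test-mass faithfulness tables of AIRS (their Tables II and V), the complete adiabatic
approximant loses only at 0PN, 1.5PN, 2PN and 3PN. All four reversals occur for the lightest
binary, which reaches the smallest velocities, and none occurs for the heaviest.

The orders 0PN, 2PN and 3PN are the first three members of ${\cal X}$. The order 1.5PN is
marginal, since Eq.~(\ref{eq:Delta}) gives
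\begin{equation}
\Delta_S+\Delta_C=\frac{152}{567}v^4-\frac{8191\pi}{336}v^5+O(v^6\Lambda).
\end{equation}
The second term, which favours the standard approximant in the midpoint rule, overtakes the
first already at $v\simeq0.0035$. The reported pattern is therefore the one our results
suggest. It is not a formal consequence of them, because those bands extend into the strong
field and many of the entries have large dephasing.

\section{Summary and conclusion}
\label{sec:concl}

We have ranked the standard and complete adiabatic approximants for a test mass at every PN
order, with no assumption on the shape of the noise spectrum. In the weak field the ranking
is the same for effectualness and faithfulness. Completion wins except at the eighteen orders
in ${\cal X}$. Apart from the orders 0PN and 1.5PN, the outcome is fixed by the sign of the first
omitted flux term, and the two mismatches agree to leading order. Near the last stable orbit
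the energy error dominates, and completion improves faithfulness by a definite factor. At an
exceptional order with positive flux, the preferred approximant for faithfulness therefore
changes during the inspiral. The midpoint rule (\ref{eq:mid}) locates the change.

The results have limits. They concern restricted stationary-phase waveforms on a common band,
driven by the flux at infinity. The thresholds $v_n$ are not computed and may be very small.
We have not ranked effectualness in the strong field, where the exact slope $s$ is not
monotonic, nor have we ranked templates that have lost more than half a cycle.
Theorem~\ref{faith} applies unchanged to comparable masses and to resummed fluxes.
Theorem~\ref{effect} uses the test-mass property that $\eta$ enters the phase only as an
overall factor.

\appendix
\section{The high multipoles}

We show that for each $i\ge0$ there are constants $C,D$ such that
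\begin{equation}
|d^i\Phi_{lm}/dv^i|\le(Cv^{1/2})^l\,v^{-D}
\label{eq:tail}
\end{equation}
for all $l\ge8$, $1\le m\le l$ and sufficiently small $v$. Summing over $m$ and $l>L$ gives the
bound used in Proposition~\ref{logs}. Below, $C$ denotes constants independent of $l,m,v$.

Set $M=1$, and let a prime denote $d/dx$, with $x$ the tortoise coordinate. The equation is
\[
X''=({\cal V}-\omega^2)X,\qquad {\cal V}=(1-2/r)[l(l+1)/r^2-6/r^3].
\]
Let $X\sim\exp(-i\omega x)$ at the horizon, $U\sim\exp(i\omega x)$ at infinity, and $W=XU'-X'U$, so
that $|W|=2\omega|A_{\rm in}|$ for real $\omega$. Put
\[
\omega_0=mv^3,\qquad r_a=4,\qquad r_0=v^{-2},\qquad r_b=l/(4\omega_0)\ge1/(4v^3).
\]
We let $\omega$ range over the complex disc $|\omega-\omega_0|\le\omega_0/l$, on which
$|{\rm Im}\,\omega|\le v^3$.

{\it Bounds at the ends.} For $r\le r_a$ we have $|{\cal V}|\le Cl^2\exp(x/2)$. The Volterra kernel
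for $X\exp(i\omega x)$ is at most $(x-x')\exp[(x-x')/4]$, so the $N$th iterate is at most
$(Cl^2)^N/N!^2$.

For $U\exp(-i\omega x)$, integrate along $r=r_b+it$ with $t\ge0$. The kernel is at most $1/|\omega|$,
and $\int|{\cal V}|\,|dx|/|\omega|\le Cl$. Therefore $X,X'$ at $r_a$ and $U,U'$ at $r_b$ are
holomorphic in the disc and bounded by $C^l$.

{\it The barrier.} On $[r_a,r_b]$ we have ${\rm Re}({\cal V}-\omega^2)\ge l^2/(4r^2)$. Every solution
obeys $|\varphi|''\ge l^2|\varphi|/(4r^2)$, and $r^{\pm l/4}$ obey the opposite inequality.
By the maximum principle there are unique solutions $\varphi_a,\varphi_b$ with boundary values
$(1,0)$ and $(0,1)$ at $(r_a,r_b)$. They are holomorphic in $\omega$ and satisfy
\[
|\varphi_a|\le(r_a/r)^{l/4},\qquad |\varphi_b|\le(r/r_b)^{l/4}.
\]
The differential equation, used on an interval of length $r/l$, gives the same bounds for
their derivatives with an extra factor $Cl$. In particular, their Wronskian
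$\tau=\varphi_b'(r_a)=-\varphi_a'(r_b)$ obeys $|\tau|\le C^lv^{3l/4}$.

Define $d_a=(X'-\varphi_a'X)(r_a)$ and $d_b=(U'-\varphi_b'U)(r_b)$. Then
$X=X(r_a)\varphi_a+d_a\varphi_b/\tau$. Evaluating $W$ at $r_b$ gives
\begin{equation}
\frac XW=\frac{\tau X(r_a)\varphi_a+d_a\varphi_b}{d_ad_b+\tau^2X(r_a)U(r_b)} .
\label{eq:XW}
\end{equation}

{\it The denominator.} At $\omega=\omega_0$ the functions $\varphi_a,\varphi_b$ are real. Current
conservation then gives
\[
{\rm Im}[\bar X(r_a)d_a]=-\omega_0,\qquad {\rm Im}[\bar U(r_b)d_b]=\omega_0 .
\]
Hence $|d_ad_b|\ge v^6C^{-l}$ at the centre of the disc, while $|d_ad_b|\le C^l$ throughout it.
By Cauchy's estimate, half of the lower bound persists on a disc of radius $v^9C^{-l}$, after
enlarging $C$. The term containing $\tau^2$ is at most $C^lv^{3l/2}$, which is negligible in
comparison for $l\ge8$ and small $v$.

Since $r_0/r_b\le4v$, Eq.~(\ref{eq:XW}) now bounds $X/W$ and $X'/W$ at $r_0$ by $C^lv^{l/4-6}$ on the
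smaller disc. Each $\omega$-derivative costs at most $C^lv^{-9}$, by Cauchy's estimate.
Derivatives in $r$ follow from the differential equation and cost powers of $l$. The chain
rule and Eq.~(\ref{eq:mode}) add only fixed powers of $l$ and $1/v$. As $\Phi_{lm}$ is quadratic
in $X/W$, Eq.~(\ref{eq:tail}) follows.

\end{document}
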